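\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\Jp}{\mathcal{J}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Dimension-Free Wasserstein-$p$ Bounds Under Local Dependence]
{Dimension-Free Wasserstein-$p$ Bounds in the Central Limit Theorem Under Local Dependence}
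\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05}
\keywords{Multivariate normal approximation; Wasserstein distance; dependency graph; U-statistics; Stein's method}

\begin{abstract}
Liu and Austern proved that sums of locally dependent real random variables with $p+2$ moments approach the normal law at the optimal rate in the Wasserstein-$p$ distance. For random vectors and $p>1$, the available bounds either need bounded summands and lose a logarithm, or have order $n^{-1/4}$. We obtain the optimal rate in $\R^d$ for every $p>1$, for sums with a dependency graph and $p+2$ moments. The bounds hold at every sample size, and their constants do not depend on $d$. For $p\ge2$ the constant is linear in $p$, and we show that this growth and the dependence on the dimension and the degree are sharp. The proof combines a transport inequality for generators with signed jump rates and a Poisson correction of the third-order term in Stein's identity. We apply the results to $m$-dependent fields, U-statistics and tail bounds.
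\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The central limit theorem remains true when each summand depends on only a few of the others. Let $(X_i)_{i\in I}$ be a finite family of centered random vectors in $\R^d$, normalized so that
\[
W:=\sum_{i\in I}X_i\qquad\text{satisfies}\qquad \Cov(W)=\Id,
\]
and let $Z\sim\mathcal N(0,\Id)$. A strong way to measure the error of normal approximation is the Wasserstein-$p$ distance
\[
\Wa_p(W,Z):=\inf\bigl(\E|W'-Z'|^p\bigr)^{1/p},
\]
where the infimum is over all couplings $(W',Z')$ of the two laws. For a normalized sum of $n$ i.i.d.\ terms with $p+2$ moments, this distance is $\mathcal O(n^{-1/2})$. That was proved in \cite{Rio09,Bob18} for $d=1$, and in \cite{Bon20} for all $d$ when $p\ge2$.

Now suppose that the summands have a dependency graph whose closed neighborhoods contain at most $D$ vertices. The natural Lyapunov ratios are then
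\begin{equation}\label{eq:L}
L_q:=D^{q-1}\sum_{i\in I}\E|X_i|^q,\qquad\text{and we also set}\qquad
\Lambda:=D\,\Bigl\|\sum_{i\in I}\Cov(X_i)\Bigr\|_{\op}.
\end{equation}
For $d=1$, Liu and Austern \cite[Theorem 3.3]{LA23} proved that
\begin{equation}\label{eq:LA}
\Wa_p(W,Z)\le C_p\bigl(L_{2+\omega}^{1/\omega}+L_{p+2}^{1/p}\bigr),\qquad \omega:=p+1-\lceil p\rceil,
\end{equation}
for all sufficiently late rows of a triangular array along which the right side vanishes. The constant $C_p$ is not quantified. Their argument uses Rio's comparison of $\Wa_p$ with Zolotarev's metric and the Hamburger moment problem, both on the real line. To our knowledge, the rate $n^{-1/2}$ has remained open under local dependence when $d\ge2$ and $p>1$.

In this paper we prove it. For every $p\ge2$ and every $d$, we show (Theorem~\ref{thm:main}) that
\[
\Wa_p(W,Z)\le C\,p\,\Bigl(\min\bigl\{L_3,\sqrt{\Lambda L_4}\bigr\}+L_{p+2}^{1/p}\Bigr)
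\]
with an absolute constant $C$ and no smallness assumption. A second theorem treats $1<p<2$. Together they imply \eqref{eq:LA} for all $p>1$, in every dimension and at every sample size.

The main new tool is a transport inequality (Lemma~\ref{lem:transport}). It bounds the distance traveled by a curve of laws whose derivative is described by a drift, a diffusion and jumps, where the diffusion matrix and the jump rates may have \emph{either sign}. Stein's identity for unbounded dependent summands produces a description of exactly this kind.

\subsection{Related Literature}
For real locally dependent summands, the case $p=1$ goes back to \cite{BKR89}, and $p=2$ is due to Fang \cite{Fan19}. Liu and Austern \cite{LA23} treated all $p\ge1$. Recent scalar results include $\Wa_2$ bounds for mixing sequences \cite{HL26} and Kolmogorov bounds under local dependence \cite{CSZ26,Jan26}.

Two papers on random vectors are closest to ours. Fang and Koike \cite{FK23} obtained a $\Wa_p$ bound of order $n^{-1/2}\log n$ for bounded locally dependent vectors. Zhang and Xie \cite{ZX26}, extending the method of Rai\v c \cite{Rai18}, obtained the optimal rate in $\Wa_1$ for dependency graphs. For $p\ge2$ they treat $m$-dependent sequences, with rate $n^{-1/4}$ under $p+2$ moments. For independent vectors, Fang, Su, Wang and Wang \cite{FSWW26} proved dimension-free bounds for $p\ge2$. With identity covariance, their Proposition~3.1 reads $\Wa_p\le C_p(L_4^{1/2}+L_{p+2}^{1/p})$. Our theorem recovers this with $C_p=Cp$, since $D=\Lambda=1$ in that case.

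Several of our ingredients come from earlier work. Gaussian interpolation with Hermite weights is the scheme of \cite{Bon20,FK23}. Matching cumulants with an auxiliary independent sum is the idea of \cite{Fan19,LA23}. Bessel's inequality is used in \cite{FSWW26} to remove dimensional factors from moment tensors, and we use it for the same purpose. The proof of Lemma~\ref{lem:transport} adapts the forward--backward martingale decomposition of \cite{LZ88,NPSS06}. Splitting a dependent sum into independent color classes follows \cite{Jan04}. For $p<2$ we use a version of Rio's inequality in $\R^d$, which we derive from an Ilmanen-type insertion argument as in \cite{Kry18}. The sharp form of that inequality for $p=2$ is in \cite{BB25}.

\subsection{Paper Outline}
Section~\ref{sec:not} fixes notation and Section~\ref{sec:main} states the theorems. Sections~\ref{sec:mdep}--\ref{sec:tail} give applications, and Section~\ref{sec:over} explains the method. Appendix~\ref{app:main} states the key lemmas and deduces Theorem~\ref{thm:main}. Those lemmas are proved in Appendices~\ref{app:transport}--\ref{app:expansion}. The remaining results are proved in Appendices~\ref{app:small} and~\ref{app:other}.

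\section{General Notations}\label{sec:not}

\subsection*{Notations for norms}
We write $|\cdot|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a tensor. The operator and trace norms are $\|\cdot\|_{\op}$ and $\|\cdot\|_{\tr}$, and $\preceq$ is the order on symmetric matrices. For a random tensor, $\|T\|_q:=(\E|T|^q)^{1/q}$.

\subsection*{Notations for functions}
The class $C_b^\infty$ consists of the smooth bounded functions on $\R^d$ all of whose derivatives are bounded. The pairing of $\nabla^k\varphi(x)$ with a tensor $T$ is written $\nabla^k\varphi(x)[T]$, and $[v_1,\dots,v_k]$ stands for $[v_1\otimes\dots\otimes v_k]$. We write $\partial_v$ for the derivative along $v$, and
\[
\Jp\varphi(x,y):=\varphi(x+y)-\varphi(x)-y\cdot\nabla\varphi(x).
\]

\subsection*{Notations for constants}
The letter $C$ denotes an absolute constant, and $a\lesssim b$ means $a\le Cb$. In particular, $\lesssim$ hides no dependence on $p$, $d$ or $D$. Constants written $C_p$ depend on $p$ only.

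\section{Main Theorems}\label{sec:main}

Throughout, the $X_i$ are centered and $\Cov(W)=\Id$. Our principal assumption is the following.

\medskip\noindent\textbf{[DG]:} There is a graph on $I$ such that $(X_i)_{i\in I'}$ and $(X_i)_{i\in I''}$ are independent whenever $I',I''$ are disjoint and joined by no edge. The set $N(i)$ formed by $i$ and its neighbors has at most $D$ elements for each $i$.

\begin{theorem}\label{thm:main}
Assume \textup{[DG]}, and let $L_q$ and $\Lambda$ be as in \eqref{eq:L}. There is an absolute constant $C$ such that, for all $d\ge1$ and all real $p\ge2$,
\begin{equation}\label{eq:main}
\Wa_p(W,Z)\le C\,p\,\Bigl(\min\bigl\{L_3,\sqrt{\Lambda L_4}\bigr\}+L_{p+2}^{1/p}\Bigr).
\end{equation}
\end{theorem}

For $p<2$ we can work under the weaker neighborhood conditions of \cite{Fan19,LA23}.

\medskip\noindent\textbf{[LD]:} For $i\in I$, $j\in N_i$ and $k\in N_{ij}$ there are sets $N_i\subseteq N_{ij}\subseteq N_{ijk}\subseteq I$ such that $X_i$, $(X_i,X_j)$ and $(X_i,X_j,X_k)$ are independent of the summands indexed outside $N_i$, $N_{ij}$ and $N_{ijk}$, respectively.

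\medskip
Write $\sum_{ijk}$ for the sum over these triples, and put $\bar Y_{ijk}:=\sum_{l\in N_{ijk}}|X_l|$. For a function $f\ge0$ define
\begin{align*}
R_1&:=\sum_{ijk}\Bigl(\E\bigl[|X_i||X_j||X_k|\bigr]+\E\bigl[|X_i||X_j|\bigr]\,\E|X_k|\Bigr),\\
\mathcal R(f)&:=\sum_{ijk}\Bigl(\E\bigl[|X_i||X_j||X_k|f(\bar Y_{ijk})\bigr]+\E\bigl[|X_i||X_j||X_k|\bigr]\,\E f(\bar Y_{ijk})\\
&\hspace{4em}+\E\bigl[|X_i||X_j|\bigr]\,\E\bigl[|X_k|f(\bar Y_{ijk})\bigr]\Bigr).
\end{align*}

\begin{theorem}\label{thm:small}
Let $1<p<2$, assume \textup{[LD]}, and let $R_2:=\mathcal R(f)$ with $f(r)=r^{p-1}$. Then, for all $d\ge1$,
\[
\Wa_p(W,Z)\le C_p\bigl(R_1+R_2^{1/p}\bigr).
\]
\end{theorem}

When $d=1$, the quantities $R_1$ and $R_2$ are the remainders $R_{1,1}$ and $R_{2,\omega}$ of \cite[Theorem 3.1]{LA23}. So for $1<p<2$ we extend that theorem to $\R^d$, and we drop both its term $R_{1,\omega}^{1/\omega}$ and its asymptotic hypothesis. The two theorems combine as follows.

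\begin{corollary}\label{cor:all}
Under \textup{[DG]}, for all $p>1$ and $d\ge1$,
\[
\Wa_p(W,Z)\le C_p\bigl(L_3+L_{p+2}^{1/p}\bigr).
\]
\end{corollary}

H\"older's inequality gives $L_3\le\max\{L_{2+\omega}^{1/\omega},L_{p+2}^{1/p}\}$, so Corollary~\ref{cor:all} contains \eqref{eq:LA}. It can be stronger in order even when $d=1$. Take $D$ fixed, $p=2.1$, and normalize a sum of $n$ variables that have moments of order one and total variance $n^{0.9}$. Then \eqref{eq:LA} diverges, while our bound is $\mathcal O(n^{-0.35})$.

The next result shows that \eqref{eq:main} is attained in every dimension and for every degree, and that the factor $p$ is needed.

\begin{proposition}\label{prop:sharp}
There is an absolute constant $c_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] For all $D\ge1$ and $1\le d\le n$, some family of $nD$ vectors satisfies \textup{[DG]} and, for all $p\ge2$,
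\[
\sqrt{\Lambda L_4}+L_{p+2}^{1/p}\le 2d/\sqrt n,\qquad \Wa_p(W,Z)\ge c_0\,d/\sqrt n .
\]
\item[(b)] For every sufficiently large $p$, some family with $d=D=1$ satisfies $\Wa_p(W,Z)\ge c_0\,p\,(L_3+L_{p+2}^{1/p})$.
\end{enumerate}
\end{proposition}

\begin{remark}
For $p\ge2$ we use the dependency graph, and we make no claim under the weaker neighborhood conditions of \cite[Theorem 3.1]{LA23}. We also do not treat $p=1$, where the optimal rate is known \cite{BKR89,ZX26}.
\end{remark}

\section{Results for $m$-Dependent Random Fields}\label{sec:mdep}

A field $(\eta_i)_{i\in T}$ indexed by $T\subset\mathbb Z^k$ is $m$-dependent if any two subfamilies whose index sets are at $\ell^\infty$-distance greater than $m$ are independent. Such a field satisfies [DG] with $D=(2m+1)^k$.

\begin{corollary}\label{cor:mdep}
Let $p>1$, and let $(\eta_i)_{i\in T}$ be a centered $m$-dependent field in $\R^d$ with $|T|=n$. Suppose that $\|\eta_i\|_{p+2}\le b$, that $\Cov(\eta_i)\preceq s^2\Id$, and that $\Sigma:=\Cov(\sum_i\eta_i)\succeq\lambda n\,\Id$ with $\lambda>0$. Then $W:=\Sigma^{-1/2}\sum_i\eta_i$ satisfies
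\[
\Wa_p(W,Z)\le \frac{C_pD^2b^3}{\lambda^{3/2}\sqrt n},\qquad\text{and, if $p\ge2$,}\qquad
\Wa_p(W,Z)\le \frac{C\,p\,D^2s\,b^2}{\lambda^{3/2}\sqrt n}.
\]
\end{corollary}

If $D$, $s$ and $\lambda$ have order one and $b$ has order $\sqrt d$, the second bound is $\mathcal O(pd/\sqrt n)$. For fixed $p$ this is the best possible order even for i.i.d.\ vectors \cite{Zha18}.

\section{Application to U-Statistics}\label{sec:ustat}

Let $\eta_1,\dots,\eta_n$ be i.i.d., let $m\le n$, and let $h$ be a symmetric $\R^d$-valued kernel of $m$ arguments. Set $U_n:=\sum_{i_1<\dots<i_m}h(\eta_{i_1},\dots,\eta_{i_m})$.

\begin{corollary}\label{cor:ustat}
Let $p>1$. Suppose that $H:=h(\eta_1,\dots,\eta_m)$ is centered, that $\|H\|_{p+2}\le b$, and that $\Cov(\E[H\mid\eta_1])\succeq\lambda\,\Id$ with $\lambda>0$. Then
\[
\Wa_p\bigl(\Cov(U_n)^{-1/2}U_n,\,Z\bigr)\le\frac{C_p\,m\,b^3}{\lambda^{3/2}\sqrt n}.
\]
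If $p\ge2$, then $C_pb^3$ may be replaced by $C\,p\,b^2\|\Cov(H)\|_{\op}^{1/2}$.
\end{corollary}

\section{Application to Tail Bounds}\label{sec:tail}

For bounded summands, linear growth in $p$ turns the Wasserstein bounds into an exponential estimate. Let $E^u$ denote the closed $u$-neighborhood of a set $E\subseteq\R^d$.

\begin{corollary}\label{cor:tail}
Assume \textup{[DG]} and $|X_i|\le\beta$ for all $i$, and put $\delta:=\Lambda D\beta\sqrt d$. Then $\Wa_p(W,Z)\le Cp\delta$ for all $p\ge2$. Moreover, for all Borel sets $E$ and all $u>0$,
\[
\mathbb P(W\in E)\le\mathbb P(Z\in E^u)+e^{2-u/(C\delta)},
\]
and the same inequality holds with $W$ and $Z$ exchanged.
\end{corollary}

\section{Overview of the Proofs}\label{sec:over}

We follow a path $F_t$ that starts at $W$ and acquires a Gaussian component with variance of order $t$. Stein's identity computes $\frac{d}{dt}\E\varphi(F_t)$ by removing the neighborhood of one summand at a time. Gaussian integration by parts rewrites most of the resulting terms as $\E[V_t\cdot\nabla\varphi(F_t)]$, and such terms move the law by at most $\int\|V_t\|_p\,dt$. Two terms cannot be handled in this way.

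The first is the deterministic third-order term. Its velocity has order $1/t$, which produces a logarithm. We cancel it near $t=0$ by adding to $F_t$ a compound Poisson variable with a suitable third moment (Lemma~\ref{lem:match}). The Poisson intensity then returns to zero, so this variable is absent at the end of the path.

The second appears when the removed neighborhood contains a summand much larger than $\sqrt t$. The Gaussian component cannot absorb such a shift. We keep the shift as a jump, but its rate then has no fixed sign. Lemma~\ref{lem:transport} deals with this by running the positive part forward in time and the negative part backward. The total displacement is a drift plus a forward martingale and a backward martingale. The martingale Rosenthal inequality then gives the moment condition $p+2$ and the factor $p$.

For $p<2$ we use the same Poisson correction, but we bound the distance by duality.

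\appendix

\section{Stein's Method Along a Corrected Path}\label{app:main}

\subsection{Preliminaries and Notations}
In Appendices~\ref{app:main}--\ref{app:expansion} we assume [DG], $p\ge2$ and $L_{p+2}<\infty$. Put
\[
\Gamma:=\min\{L_3,\sqrt{\Lambda L_4}\},\qquad B:=\Gamma+L_{p+2}^{1/p}.
\]
For a unit vector $e$,
\[
1=\sum_i\sum_{j\in N(i)}\E[(e\cdot X_i)(e\cdot X_j)]\le D\sum_i\E(e\cdot X_i)^2,
\]
so $\Lambda\ge1$. H\"older's inequality gives $L_4^{p-1}\le L_3^{p-2}L_{p+2}$. Whichever term attains the minimum in $\Gamma$, it follows that
\begin{equation}\label{eq:B}
L_4\le B^2,\qquad L_{p+2}\le B^p.
\end{equation}

We may assume that each $X_i$ takes finitely many values. Indeed, replace $X_i$ by its conditional expectations given finite $\sigma$-fields increasing to $\sigma(X_i)$, and multiply all summands by the inverse square root of the covariance of the new sum. This preserves [DG]. The new summands converge in $L^{p+2}$, so both sides of \eqref{eq:main} converge.

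Set $\xi_i:=DX_i$. For $0\le k\le3$, let $\mathcal T_k$ be the set of tuples $(i_0,\dots,i_k)$ with $i_1,\dots,i_k\in N(i_0)$. For a function $g$ of $x=(x_0,\dots,x_k)\in(\R^d)^{k+1}$, define the random sum $S_k(g)$ and the finitely supported measure $\m_k$ by
\[
S_k(g):=D^{-k-1}\sum_{\mathcal T_k}g(\xi_{i_0},\dots,\xi_{i_k}),\qquad \int g\,d\m_k:=\E S_k(g).
\]
Thus $\int|x|^q\,d\m_0=L_q$, $\|\int xx^\top d\m_0\|_{\op}=\Lambda$ and $\int x_0\otimes x_1\,d\m_1=\Id$. A given index occupies a given position in at most $D^k$ tuples, so every marginal of $\m_k$ is at most $\m_0$. With $r=r(x):=\max_l|x_l|$, this gives
\begin{equation}\label{eq:marg}
\int f(r)\,d\m_k\le4\int f(|x|)\,d\m_0\qquad\text{for all }f\ge0 .
\end{equation}
Finally, define
\[
A:=\int x_0\otimes x_1\otimes x_2\,d\m_2,\qquad
\kappa=\kappa(x):=\max\bigl\{1,\min\{\Lambda,\Gamma/r\}\bigr\}.
\]

\subsection*{The path}
Let $\nu$ be a finite measure with bounded support such that $\Sigma_\nu:=\int vv^\top d\nu\preceq\frac12\Id$. Let $\theta$ be a $C^1$ function with $0\le\theta(t)\le t$. Take standard normal vectors $Z,Z'$ and a centered compound Poisson process $(\Pi_u)_{u\ge0}$ with L\'evy measure $\nu$, independent of each other and of $X=(X_i)$. With $c:=\sqrt{1-t}$ and $\sigma:=\sqrt{t/2}$, set
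\begin{equation}\label{eq:path}
F_t:=cW+\sigma Z+\bigl(\tfrac t2\Id-\theta(t)\Sigma_\nu\bigr)^{1/2}Z'+\Pi_{\theta(t)}.
\end{equation}
This path is continuous in $L^2$, and its Gaussian part has covariance $t\,\Id-\theta(t)\Sigma_\nu$. Differentiating the three independent parts gives, for $\varphi\in C_b^\infty$ and $0<t<1$,
\begin{equation}\label{eq:deriv}
\begin{aligned}
\frac d{dt}\E\varphi(F_t)={}&-\frac1{2c}\E[W\cdot\nabla\varphi(F_t)]+\frac12\E\Delta\varphi(F_t)\\
&+\theta'(t)\int\E\Bigl[\Jp\varphi(F_t,v)-\tfrac12\nabla^2\varphi(F_t)[v,v]\Bigr]\nu(dv).
\end{aligned}
\end{equation}

\subsection{Key Lemmas}
We first recall the martingale Rosenthal inequality with its dependence on $p$.

\begin{lemma}[{\cite[Theorem 4.1]{Pin94}}]\label{lem:pin}
Let $(U_k)$ be a finite martingale difference sequence in a Hilbert space, with respect to a filtration $(\mathcal F_k)$. For $p\ge2$,
\[
\Bigl\|\sum_kU_k\Bigr\|_p\lesssim\sqrt p\,\Bigl\|\sum_k\E[|U_k|^2\mid\mathcal F_{k-1}]\Bigr\|_{p/2}^{1/2}+p\Bigl(\sum_k\E|U_k|^p\Bigr)^{1/p}.
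\]
\end{lemma}

The next lemma concerns an arbitrary path, not only \eqref{eq:path}. No sign condition is imposed on $M_t$ or $a_{t,\ell}$.

\begin{lemma}[Signed Transport]\label{lem:transport}
Let $p\ge2$, let $\mathcal A,\mathcal B$ be finite nonempty sets, and let $(u_\alpha)_{\alpha\in\mathcal A}$ be nonrandom vectors with $\sum_\alpha u_\alpha u_\alpha^\top\preceq\Id$. For $t\in[t_0,t_1]$, $\alpha\in\mathcal A$ and $\ell\in\mathcal B$, consider random vectors $F_t,V_t,J_{t,\ell}$, random symmetric matrices $M_t$, and real random variables $\zeta_{t,\alpha},a_{t,\ell}$, all on one probability space. Assume that they are jointly measurable, that their moments of each order are bounded uniformly in $t$, and that $t\mapsto F_t$ is continuous in $L^2$. Suppose that for each $\varphi\in C_b^\infty$ the function $t\mapsto\E\varphi(F_t)$ is absolutely continuous, with derivative
\begin{equation}\label{eq:gen}
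\E\Bigl[\Bigl(V_t+\sum_\alpha\zeta_{t,\alpha}u_\alpha\Bigr)\cdot\nabla\varphi(F_t)+\nabla^2\varphi(F_t)[M_t]+\sum_\ell a_{t,\ell}\,\Jp\varphi(F_t,J_{t,\ell})\Bigr].
\end{equation}
Put $Q_t:=\|M_t\|_{\tr}+\sum_\ell|a_{t,\ell}||J_{t,\ell}|^2$. Then $\Wa_p(F_{t_0},F_{t_1})\lesssim K_1+K_2+K_3+K_4$, where, with integrals over $[t_0,t_1]$,
\begin{align*}
K_1&:=\int\|V_t\|_p\,dt,&
K_2&:=\Bigl(\sum_\alpha\Bigl(\int\|\zeta_{t,\alpha}\|_p\,dt\Bigr)^2\Bigr)^{1/2},\\
K_3&:=\Bigl(p\int\|Q_t\|_{p/2}\,dt\Bigr)^{1/2},&
K_4&:=p\Bigl(\int\E\sum_\ell|a_{t,\ell}||J_{t,\ell}|^p\,dt\Bigr)^{1/p}.
\end{align*}
\end{lemma}

The following lemma supplies the L\'evy measure.

\begin{lemma}[Third-Moment Matching]\label{lem:match}
\leavevmode
\begin{enumerate}
\item[(a)] We have $|A|\lesssim B$ and, for $0\le l\le k\le3$,
\[
\int\kappa^{-1}x_lx_l^\top d\m_k\preceq5\,\Id,\qquad \int\kappa r^4\,d\m_k\le8B^2 .
\]
\item[(b)] There is a finitely supported measure $\nu$ such that $\int H[v,v,v]\,d\nu=-\frac32H[A]$ for every symmetric trilinear form $H$, and
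\[
\Sigma_\nu\preceq\tfrac12\Id,\qquad \int|v|^4d\nu\lesssim B^2,\qquad \Bigl(\int|v|^{p+2}d\nu\Bigr)^{1/p}\lesssim B .
\]
\end{enumerate}
\end{lemma}

The last lemma puts \eqref{eq:deriv} in the form \eqref{eq:gen}.

\begin{lemma}[Local Expansion]\label{lem:expansion}
In \eqref{eq:path}, take $\nu$ from Lemma~\ref{lem:match} and $\theta(t):=t(1-2t)$ for $0\le t\le\frac12$. For every $t_0\in(0,\frac12)$, this path satisfies the hypotheses of Lemma~\ref{lem:transport} on $[t_0,\frac12]$, with $K_1+K_2+K_3+K_4\lesssim pB$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
Lemmas~\ref{lem:transport} and~\ref{lem:expansion} give $\Wa_p(F_{t_0},F_{1/2})\le CpB$. Since $F_{t_0}\to W$ in $L^p$ as $t_0\to0$, we obtain $\Wa_p(W,F_{1/2})\le CpB$.

Because $\theta(\frac12)=0$, the vector $F_{1/2}$ has the law of $(W+Z)/\sqrt2$. Coupling $W$ optimally with a standard normal vector independent of $Z$ shows that $\Wa_p(F_{1/2},Z)\le\Wa_p(W,Z)/\sqrt2$. Hence
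\[
\Wa_p(W,Z)\le CpB+\Wa_p(W,Z)/\sqrt2 .
\]
The distance is finite, so \eqref{eq:main} follows.\qed

\section{Proof of Lemma~\ref{lem:transport}}\label{app:transport}

Fix $n$, and put $h:=(t_1-t_0)/n$ and $s_k:=t_0+kh$. The symbols $\mathcal O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and are uniform in $k$. They may depend on $p$, $d$ and the data of the lemma. Let $\mathcal G$ be the $\sigma$-field of the given probability space.

\subsection*{Step 1: The increments}
For $0\le k<n$, set
\[
V^k:=\int_{s_k}^{s_{k+1}}V_t\,dt,\qquad \zeta^k_\alpha:=\int_{s_k}^{s_{k+1}}\zeta_{t,\alpha}\,dt,\qquad b^k:=V^k+\sum_\alpha\zeta_\alpha^ku_\alpha .
\]
Independently of $\mathcal G$ and of each other, draw $t^*$ uniform on $[s_k,s_{k+1}]$, $\ell^*$ uniform on $\mathcal B$, $\vartheta$ uniform on $[0,1]$, and a standard normal vector $G$. Write
\[
a:=|\mathcal B|\,a_{t^*,\ell^*},\qquad J:=J_{t^*,\ell^*},\qquad M:=M_{t^*}.
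\]
Let $a^\pm$ and $M^\pm$ be the positive and negative parts, and let $\pi^\pm:=\min\{1,ha^\pm\}$. Define
\[
U_k^\pm:=\bigl(\ind\{\vartheta\le\pi^\pm\}-\pi^\pm\bigr)J+(2hM^\pm)^{1/2}G .
\]
For $\pi\in[0,1]$ and $q\ge2$ we have $\E|\ind\{\vartheta\le\pi\}-\pi|^q\le\pi$. Therefore
\begin{equation}\label{eq:U}
\begin{gathered}
\E[U_k^\pm\mid\mathcal G]=0,\qquad \E[|U_k^\pm|^2\mid\mathcal G]\le2\int_{s_k}^{s_{k+1}}Q_t\,dt,\\
\Bigl(\sum_k\E|U_k^\pm|^p\Bigr)^{1/p}\le K_4/p+\mathcal O(h^{1/2-1/p}).
\end{gathered}
\end{equation}

\subsection*{Step 2: The two increments lead to nearly the same law}
Let $\varphi\in C_b^\infty$, with $\varphi$ and its first three derivatives bounded by $1$. Write $\mathcal L^\pm\varphi(x):=a^\pm\Jp\varphi(x,J)+\nabla^2\varphi(x)[M^\pm]$. Condition on everything except $\vartheta$ and $G$, and apply Taylor's formula to every part of the increment other than $\ind\{\vartheta\le\pi^\pm\}J$. Using $0\le ha^\pm-\pi^\pm\le h^2a^2$ and the moment assumption, we get
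\begin{align*}
\E\varphi(F_{s_k}+b^k+U_k^+)&=\E\bigl[\varphi(F_{s_k})+b^k\cdot\nabla\varphi(F_{s_k})+h\mathcal L^+\varphi(F_{s_k})\bigr]+\mathcal O(h^{3/2}),\\
\E\varphi(F_{s_{k+1}}+U_k^-)&=\E\bigl[\varphi(F_{s_{k+1}})+h\mathcal L^-\varphi(F_{s_{k+1}})\bigr]+\mathcal O(h^{3/2}).
\end{align*}
Next, integrate \eqref{eq:gen} over $[s_k,s_{k+1}]$. By the Cauchy--Schwarz inequality and uniform $L^2$-continuity, replacing $F_t$ by $F_{s_k}$ or $F_{s_{k+1}}$ in any term changes the integral by $o(h)$. So
\[
\E\varphi(F_{s_{k+1}})-\E\varphi(F_{s_k})=\E\bigl[b^k\cdot\nabla\varphi(F_{s_k})+h\mathcal L^+\varphi(F_{s_k})-h\mathcal L^-\varphi(F_{s_{k+1}})\bigr]+o(h).
\]
Combining the three identities gives, uniformly in $\varphi$,
\begin{equation}\label{eq:weak}
\E\varphi(F_{s_k}+b^k+U_k^+)-\E\varphi(F_{s_{k+1}}+U_k^-)=o(h).
\end{equation}

Fix $\eta>0$, let $G'$ be a further independent standard normal vector, and put $\widetilde F_k:=F_{s_k}+\eta G'$. The derivatives of $x\mapsto\mathbb P(x+\eta G'\in E)$ are bounded uniformly over Borel sets $E$. By \eqref{eq:weak}, the laws of $\widetilde F_k+b^k+U_k^+$ and $\widetilde F_{k+1}+U_k^-$ are therefore within $o(h)$ in total variation.

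\subsection*{Step 3: Gluing}
By maximal coupling, for each $k$ there is a tuple
\[
\Theta_k=(\chi_k,V^k,\zeta^k,U_k^+,U_k^-,\chi_{k+1})
\]
with the following properties, where we reuse the names of the increments:
\begin{itemize}
\item $(\chi_k,V^k,\zeta^k,U_k^+)$ has the law of the original $(\widetilde F_k,V^k,\zeta^k,U_k^+)$;
\item $(\chi_{k+1},U_k^-)$ has the law of the original $(\widetilde F_{k+1},U_k^-)$;
\item $\chi_k+b^k+U_k^+=\chi_{k+1}+U_k^-$ with probability $1-o(h)$.
\end{itemize}
Consecutive tuples give the same law to their common coordinate. We can thus construct them on one space so that $(\Theta_j)_{j<k}$ and $(\Theta_j)_{j\ge k}$ are conditionally independent given $\chi_k$, for every $k$. Outside an event of probability $o(1)$,
\begin{equation}\label{eq:zigzag}
\chi_n-\chi_0=\sum_kV^k+\sum_\alpha u_\alpha\sum_k\zeta_\alpha^k+\sum_kU_k^+-\sum_kU_k^- .
\end{equation}
The laws of $\chi_0$ and $\chi_n$ do not depend on $n$. Hence the exceptional event contributes $o(1)$ to $\|\chi_n-\chi_0\|_p$.

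The first sum in \eqref{eq:zigzag} has $L^p$ norm at most $K_1$. Since $|\sum_\alpha z_\alpha u_\alpha|^2\le\sum_\alpha z_\alpha^2$ for real $z_\alpha$, Minkowski's inequality in $L^{p/2}$ and then in $L^p$ bounds the second by $K_2$.

Given $\chi_0$ and $(\Theta_j)_{j<k}$, the law of $U_k^+$ depends only on $\chi_k$, and it is centered by \eqref{eq:U}. So $(U_k^+)$ is a martingale difference sequence. Conditional Jensen and \eqref{eq:U} give
\[
\bigl\|\E[|U_k^+|^2\mid\chi_k]\bigr\|_{p/2}\le2\int_{s_k}^{s_{k+1}}\|Q_t\|_{p/2}\,dt .
\]
In the same way, given $\chi_n$ and $(\Theta_j)_{j>k}$, the law of $U_k^-$ depends only on $\chi_{k+1}$. So $(U_k^-)$ is a martingale difference sequence in reversed time, with the same variance bound. For $p>2$, Lemma~\ref{lem:pin} and \eqref{eq:U} yield
\[
\Bigl\|\sum_kU_k^\pm\Bigr\|_p\lesssim K_3+K_4+o(1).
\]
For $p=2$, orthogonality gives the bound $K_3$ directly. Finally, $\Wa_p(F_{t_0},F_{t_1})\le\|\chi_n-\chi_0\|_p+2\eta\|G'\|_p$. Let $n\to\infty$ and then $\eta\to0$.\qed

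\section{Proof of Lemma~\ref{lem:match}}\label{app:match}

(a) Let $e$ be a unit vector. By \eqref{eq:marg}, the integral $\int r\,(e\cdot x_l)^2d\m_k$ is at most $4L_3$. By the Cauchy--Schwarz inequality it is also at most $(4L_4\Lambda)^{1/2}$, so it is at most $4\Gamma$. Since $\kappa^{-1}\le\Lambda^{-1}+r/\Gamma$, we obtain
\[
\int\kappa^{-1}(e\cdot x_l)^2d\m_k\le1+4=5.
\]
Next, $\kappa r^4\le r^4+\min\{\Lambda r^4,\Gamma r^3\}$, and $\min\{\Lambda L_4,\Gamma L_3\}\le\Gamma^2$. Together with \eqref{eq:B}, this gives $\int\kappa r^4d\m_k\le4L_4+4\Gamma^2\le8B^2$.

The first bound and the Cauchy--Schwarz inequality imply $|\int x_0\,g\,d\m_2|^2\le5\int\kappa g^2d\m_2$ for every real function $g$. Summing over the coordinates $g$ of $x_1\otimes x_2$ gives $|A|^2\le40B^2$.

(b) For $\epsilon\in\{\pm1\}^3$, put $x^\epsilon:=\epsilon_0x_0+\epsilon_1x_1+\epsilon_2x_2$. Expanding the products shows that, for each choice of sign,
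\begin{equation}\label{eq:polar}
\sum_{\epsilon_0\epsilon_1\epsilon_2=\pm1}H[x^\epsilon,x^\epsilon,x^\epsilon]=\pm24\,H[x_0,x_1,x_2],\qquad
\sum_{\epsilon_0\epsilon_1\epsilon_2=\pm1}(e\cdot x^\epsilon)^2=4\sum_{l=0}^2(e\cdot x_l)^2 .
\end{equation}
Define $\nu$ by
\[
\int g\,d\nu:=\frac1{16}\sum_{\epsilon_0\epsilon_1\epsilon_2=-1}\int\frac{g(8\kappa x^\epsilon)}{(8\kappa)^3}\,d\m_2 .
\]
The third-moment identity follows from \eqref{eq:polar}. By \eqref{eq:polar} and part (a), $e^\top\Sigma_\nu e\le\frac{15}{32}$. Moreover, $\int|v|^qd\nu\le24^q\int\kappa^{q-3}r^qd\m_2$, which gives the bound for $q=4$. If $\kappa>1$, then $\kappa r\le\Gamma$. Therefore
\[
\int\kappa^{p-1}r^{p+2}d\m_2\le\int\bigl(r^{p+2}+\Gamma^{p-2}\kappa r^4\bigr)d\m_2\le12B^p,
\]
which gives the bound for $q=p+2$.\qed

\section{Proof of Lemma~\ref{lem:expansion}}\label{app:expansion}

\subsection{Moment Inequalities}

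\begin{lemma}\label{lem:ros}
For $k\le3$ and tensor-valued $g$,
\begin{equation}\label{eq:ros}
\|S_k(g)-\E S_k(g)\|_p\lesssim\sqrt p\,\|g\|_{L^2(\m_k)}+p\,\|g\|_{L^p(\m_k)} .
\end{equation}
For real $g\ge0$ and $q\ge1$,
\begin{equation}\label{eq:pos}
\|S_0(g)\|_q\lesssim\|g\|_{L^1(\m_0)}+q\,\|g\|_{L^q(\m_0)} .
\end{equation}
\end{lemma}

\begin{proof}
Say that two tuples of $\mathcal T_k$ conflict if an index of one equals, or is adjacent to, an index of the other. Each tuple conflicts with at most $(k+1)^2D^{k+1}$ tuples, including itself. Greedy coloring therefore splits $\mathcal T_k$ into at most that many conflict-free classes. By [DG], the terms in each class are mutually independent. Apply Lemma~\ref{lem:pin} to each class, and sum over the classes with H\"older's inequality. The powers of $D$ cancel, and \eqref{eq:ros} follows.

The same argument reduces \eqref{eq:pos} to a sum $S=\sum_jU_j$ of independent nonnegative variables, and we may take $q>1$. According to whether $(q-1)U_j\le S-U_j$ or not, we have $S^{q-1}\le e(S-U_j)^{q-1}$ or $S^{q-1}\le(qU_j)^{q-1}$. Hence
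\[
\E S^q=\sum_j\E[U_jS^{q-1}]\le e\,\E S\,\|S\|_q^{q-1}+q^{q-1}\sum_j\E U_j^q .
\]
This gives $\|S\|_q\le2e\,\E S+2q(\sum_j\E U_j^q)^{1/q}$.
\end{proof}

\subsection{Three Kinds of Terms}
Fix $t\in(0,\frac12]$ and write $F:=F_t$. Set
\[
\tau:=\frac{\sigma}{\sqrt p}=\sqrt{\frac t{2p}},\qquad
\Ex(y):=\exp\Bigl(\frac{y\cdot Z}{\sigma}-\frac{y\cdot y}{2\sigma^2}\Bigr).
\]
Let $\E_Z$ and $\|\cdot\|_{p,Z}$ denote the expectation and the $L^p$ norm over $Z$ alone. Shifting the Gaussian density and then differentiating in $y$ gives, for $g\in C_b^\infty$,
\begin{equation}\label{eq:shift}
\E_Z\bigl[\partial_{v_1}\cdots\partial_{v_k}g(F+y)\bigr]=\E_Z\bigl[g(F)\,\partial_{v_1}\cdots\partial_{v_k}\Ex(y)\bigr].
\end{equation}
Here $g$, $y$ and the $v_j$ may depend on $X$. For $w\in\mathbb C^d$, a Gaussian computation gives $\|\Ex(w)\|_{p,Z}\le e^{|w|^2/(2\tau^2)}$. Cauchy's formula on the polydisc with radii $\tau/|v_j|$ then yields
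\begin{equation}\label{eq:weight}
\|\partial_{v_1}\cdots\partial_{v_k}\Ex(y)\|_{p,Z}\lesssim\prod_{j=1}^k\frac{|v_j|}{\tau}\qquad(|y|\le\tau,\ 0\le k\le3).
\end{equation}
We use these facts in three ways. All vectors and tensors below are functions of $X$.

\emph{Drift terms.} Let $T$ be a tensor of order $k+1\le4$. Then
\begin{equation}\label{eq:drift}
\E\nabla^{k+1}\varphi(F)[T]=\E[V\cdot\nabla\varphi(F)]\qquad\text{with}\qquad\|V\|_p\lesssim\tau^{-k}\|T\|_p .
\end{equation}
Indeed, by \eqref{eq:shift} we can take $V_j=\nabla^k\Ex(0)[T_j]$, where $T_j$ is the slice of $T$ with first index $j$. Given $X$, this variable lies in the $k$th Wiener chaos and has $L^2$ norm at most $\sqrt{k!}\,\sigma^{-k}|T_j|$. By hypercontractivity \cite[Theorem 5.10]{Jan97}, its $L^p$ norm is at most $(p-1)^{k/2}$ times its $L^2$ norm. The inequality $\|V\|_{p,Z}^2\le\sum_j\|V_j\|_{p,Z}^2$ now gives \eqref{eq:drift}.

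\emph{Diffusion terms.} Let $2\le k\le5$ and $|y|\le\tau$. By \eqref{eq:shift},
\[
\E\nabla^k\varphi(F+y)[v_1,\dots,v_k]=\E\nabla^2\varphi(F)[M],\qquad
M:=\tfrac12(v_1v_2^\top+v_2v_1^\top)\,\partial_{v_3}\cdots\partial_{v_k}\Ex(y).
\]
We call $\tau^{2-k}|v_1|\cdots|v_k|$ the \emph{size} of this term. For a linear combination or an integral of such terms, we add the sizes, weighted by the absolute values of the coefficients. If the total size is $\mathsf s$, then \eqref{eq:weight} and Minkowski's inequality given $X$ show that the total matrix satisfies
\begin{equation}\label{eq:diff}
\bigl\|\,\|M\|_{\tr}\bigr\|_{p/2}\lesssim\|\mathsf s\|_{p/2}.
\end{equation}

\emph{Jump terms.} Let $|y|\le\tau$ and $|v|\le2\tau$, and let $J$ be arbitrary. With $\partial_v$ acting on the first argument of $\Jp\varphi$,
\begin{equation}\label{eq:jump}
\E[\partial_v\Jp\varphi(F+y,J)]=\E[a\,\Jp\varphi(F,J)],\qquad a:=\partial_v\Ex(y),\quad\|a\|_{p,Z}\lesssim1 .
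\end{equation}

To collect the bounds, define
\begin{gather*}
\rho_t(r):=r^2\min\{1,(r/\tau)^3\}\ \le\ \rho_t^*(r):=r^2\min\{r/\tau,(r/\tau)^3\},\\
\mathsf s_t:=\frac1D\sum_i\rho_t(|\xi_i|),\qquad
\mathsf q_t:=\int\rho_t^*(|x|)\,d(\m_0+\nu),\qquad
\mathsf v_t:=\frac{\sqrt p\,B}{\tau}+\frac{pB}{\tau^{2/p}}\lesssim\frac{pB}{\sqrt t}.
\end{gather*}
Since $dt=4p\tau\,d\tau$, direct integration gives
\begin{equation}\label{eq:ints}
\int_0^\infty\rho_t^*(r)\,dt=8pr^4,\qquad
\int_0^\infty\rho_t(r)^{p/2}dt\le6pr^{p+2},\qquad
\int_0^\infty\frac{r^3}{\tau^3}\ind\{r\le\tau\}\,dt=4pr^2 .
\end{equation}

\subsection{Expansion of the Derivative}
We now sort the terms of \eqref{eq:deriv}. Note that $2^{-1/2}\le c\le1$ and $|\theta'|\le1$.

\subsection*{Step 1: Truncation}
Put $\bar\xi_i:=\xi_i\ind\{|\xi_i|\le\tau\}$, $\hat\xi_i:=\xi_i-\bar\xi_i$ and $\mu_i:=\E\hat\xi_i=-\E\bar\xi_i$. Then $\xi_i^\circ:=\bar\xi_i+\mu_i$ is centered and $|\xi_i^\circ|\le2\tau$. Also put
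\[
y_i:=\frac cD\sum_{j\in N(i)}\bar\xi_j,\qquad z_i:=\frac cD\sum_{j\in N(i)}\hat\xi_j,\qquad \widehat W:=\frac1D\sum_i(\hat\xi_i-\mu_i).
\]
We have $|y_i|\le\tau$. For $q\ge1$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_i|y_i|^q\le\sum_j|\bar\xi_j|^q,\qquad\sum_i|z_i|^q\le\sum_j|\hat\xi_j|^q .
\end{equation}
The vector $F-y_i-z_i$ is independent of $\xi_i$, so $\E[\xi_i^\circ\cdot\nabla\varphi(F-y_i-z_i)]=0$. Consequently $\E[W\cdot\nabla\varphi(F)]=E_1+E_2+E_3+E_4$, where
\begin{align*}
E_1&:=\E[\widehat W\cdot\nabla\varphi(F)],\\
E_2&:=\frac1D\sum_i\E\bigl[\xi_i^\circ\cdot\bigl(\nabla\varphi(F-y_i)-\nabla\varphi(F-y_i-z_i)\bigr)\bigr],\\
E_3&:=\frac1D\sum_i\E\bigl[\mu_i\cdot\bigl(\nabla\varphi(F)-\nabla\varphi(F-y_i)\bigr)\bigr],\\
E_4&:=\frac1D\sum_i\E\bigl[\bar\xi_i\cdot\bigl(\nabla\varphi(F)-\nabla\varphi(F-y_i)\bigr)\bigr].
\end{align*}

\subsection*{Step 2: The large summands}
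The term $E_1$ is a drift term. By \eqref{eq:ros} and \eqref{eq:B},
\[
\|\widehat W\|_p\lesssim\sqrt p\,(L_4/\tau^2)^{1/2}+p\,(L_{p+2}/\tau^2)^{1/p}\le\mathsf v_t .
\]

The $i$th integrand in $E_2$ equals
\[
\nabla^2\varphi(F-y_i)[\xi_i^\circ,z_i]-\partial_{\xi_i^\circ}\Jp\varphi(F-y_i,-z_i).
\]
The first parts are diffusion terms, of total size at most $2D^{-1}\sum_j\tau|\hat\xi_j|\le2\mathsf s_t$. By \eqref{eq:jump}, the second parts are jump terms with $J_i=-z_i$ and $\|a_i\|_{p,Z}\lesssim1/D$. By \eqref{eq:jensen}, they satisfy
\begin{equation}\label{eq:j1}
\Bigl\|\sum_i|a_i||J_i|^2\Bigr\|_{p/2}\lesssim\|\mathsf s_t\|_{p/2},\qquad
\E\sum_i|a_i||J_i|^p\lesssim\int\rho_t(|x|)^{p/2}d\m_0 .
\end{equation}

Next, $E_3=D^{-1}\sum_i\int_0^1\E\nabla^2\varphi(F-sy_i)[\mu_i,y_i]\,ds$. This is a diffusion term of size at most $D^{-1}\sum_i\tau\,\E|\hat\xi_i|\le\mathsf q_t$.

\subsection*{Step 3: The small summands}
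Let $T_k:=S_k(\ind\{r\le\tau\}\,x_0\otimes\dots\otimes x_k)$. Taylor's formula gives
\begin{align*}
E_4={}&\sum_{k=1}^3\frac{(-1)^{k+1}c^k}{k!}\,\E\nabla^{k+1}\varphi(F)[T_k]\\
&-\frac1{6D}\sum_i\int_0^1(1-s)^3\,\E\nabla^5\varphi(F-sy_i)[\bar\xi_i,y_i,y_i,y_i,y_i]\,ds .
\end{align*}
The second line is a diffusion term. By \eqref{eq:jensen}, its size is at most $D^{-1}\tau^{-3}\sum_i(|\bar\xi_i|^5+|y_i|^5)\le2\mathsf s_t$.

The fluctuations $T_k-\E T_k$ give drift terms. On $\{r\le\tau\}$ we have $r^{2k+2}\le\tau^{2k-2}r^4$ and $r^{(k+1)p}\le\tau^{kp-2}r^{p+2}$. So \eqref{eq:ros}, \eqref{eq:marg} and \eqref{eq:B} give
\[
\tau^{-k}\|T_k-\E T_k\|_p\lesssim\mathsf v_t\qquad(k=1,2,3).
\]
For the means, write
\[
\E T_1=\Id-\int_{r>\tau}x_0\otimes x_1\,d\m_1,\qquad \E T_2=A-\int_{r>\tau}x_0\otimes x_1\otimes x_2\,d\m_2 .
\]
By \eqref{eq:marg}, the two integrals give diffusion terms of size $\lesssim\mathsf q_t$. After multiplication by $-1/(2c)$, the part of $E_4$ not yet accounted for is
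\begin{equation}\label{eq:left1}
-\frac12\E\Delta\varphi(F)+\frac c4\E\nabla^3\varphi(F)[A]-\frac{c^2}{12}\int_{r\le\tau}\E\nabla^4\varphi(F)[x_0,x_1,x_2,x_3]\,d\m_3 .
\end{equation}

\subsection*{Step 4: The Poisson part}
In the integrand of \eqref{eq:deriv}, add and subtract $\frac16\nabla^3\varphi(F)[v,v,v]$, and consider
\[
\Jp\varphi(F,v)-\tfrac12\nabla^2\varphi(F)[v,v]-\tfrac16\nabla^3\varphi(F)[v,v,v].
\]
For $|v|>\tau$, this is a jump term plus diffusion terms of size at most $\rho_t^*(|v|)$. The jumps have $J_v=v$ and $a_v=\theta'\nu(\{v\})\ind\{|v|>\tau\}$, so
\begin{equation}\label{eq:j2}
\sum_v|a_v||J_v|^2\le\mathsf q_t,\qquad\sum_v|a_v||J_v|^p\le\int\rho_t(|v|)^{p/2}d\nu .
\end{equation}
For $|v|\le\tau$, it equals $\frac1{24}\nabla^4\varphi(F)[v,v,v,v]$ plus a fifth-order Taylor remainder. That remainder is a diffusion term of size at most $\rho_t^*(|v|)$. By Lemma~\ref{lem:match}(b), the Poisson part not yet accounted for is
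\begin{equation}\label{eq:left2}
-\frac{\theta'}4\E\nabla^3\varphi(F)[A]+\frac{\theta'}{24}\int_{|v|\le\tau}\E\nabla^4\varphi(F)[v,v,v,v]\,d\nu .
\end{equation}

\subsection*{Step 5: Cancellation and the fourth-order terms}
Add \eqref{eq:left1}, \eqref{eq:left2} and the term $\frac12\E\Delta\varphi(F)$ of \eqref{eq:deriv}. The Laplacians cancel. The third-order terms leave $\frac14(c-\theta')\E\nabla^3\varphi(F)[A]$, where $|c-\theta'|\le4t$. By \eqref{eq:drift}, this is a drift term with
\[
\|V\|_p\lesssim t\tau^{-2}|A|\lesssim pB .
\]

The fourth-order terms supply the $u_\alpha$ and $\zeta_{t,\alpha}$ of \eqref{eq:gen}, through \eqref{eq:shift}. We let $\alpha$ run over the atoms of $\m_3$ and of $\nu$. For an atom $x$ of $\m_3$ with mass $w$, take
\[
u_\alpha:=\Bigl(\frac w{10\kappa}\Bigr)^{1/2}x_0,\qquad
\zeta_{t,\alpha}:=-\frac{c^2}{12}(10\kappa w)^{1/2}\,\ind\{r\le\tau\}\,\partial_{x_1}\partial_{x_2}\partial_{x_3}\Ex(0).
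\]
For an atom $v$ of $\nu$ with mass $w$, take
\[
u_\alpha:=w^{1/2}v,\qquad \zeta_{t,\alpha}:=\frac{\theta'}{24}\,w^{1/2}\,\ind\{|v|\le\tau\}\,\partial_v^3\Ex(0).
\]
The vectors $u_\alpha$ do not depend on $t$, and Lemma~\ref{lem:match} gives $\sum_\alpha u_\alpha u_\alpha^\top\preceq\Id$. By \eqref{eq:weight}, \eqref{eq:ints} and Lemma~\ref{lem:match},
\[
K_2^2\lesssim p^2\Bigl(\int\kappa r^4d\m_3+\int|v|^4d\nu\Bigr)\lesssim p^2B^2 .
\]

\subsection*{Step 6: Summing the bounds}
We have now written \eqref{eq:deriv} in the form \eqref{eq:gen}, with coefficients that do not depend on $\varphi$. They are jointly measurable. Their moments are bounded uniformly on $[t_0,\frac12]$, because the $\xi_i$ are bounded, $\nu$ has finite support, and $\sigma$ is bounded below.

The total drift satisfies $\|V_t\|_p\lesssim\mathsf v_t+pB\lesssim pB/\sqrt t$, so $K_1\lesssim pB$. By \eqref{eq:diff}, \eqref{eq:j1}, \eqref{eq:j2} and \eqref{eq:pos},
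\[
\|Q_t\|_{p/2}\lesssim\mathsf q_t+\|\mathsf s_t\|_{p/2}\lesssim\mathsf q_t+p\Bigl(\int\rho_t(|x|)^{p/2}d\m_0\Bigr)^{2/p}.
\]
Integrate in $t$, applying Jensen's inequality to the last term. By \eqref{eq:ints},
\[
\int_{t_0}^{1/2}\|Q_t\|_{p/2}\,dt\lesssim p\Bigl(L_4+\int|v|^4d\nu\Bigr)+p\,(6pL_{p+2})^{2/p}\lesssim pB^2,
\]
so $K_3\lesssim pB$. Finally, \eqref{eq:j1}, \eqref{eq:j2} and \eqref{eq:ints} give
\[
K_4\lesssim p\,(6p)^{1/p}\Bigl(L_{p+2}+\int|v|^{p+2}d\nu\Bigr)^{1/p}\lesssim pB .
\]
This proves the lemma.\qed

\section{Proof of Theorem~\ref{thm:small}}\label{app:small}

Here $1<p<2$, and we may assume that $R_1$ and $R_2$ are finite. Write
\[
\delta_y^2\varphi(x):=\varphi(x+y)+\varphi(x-y)-2\varphi(x).
\]
Let $\mathcal Z$ be the set of $\varphi\in C_b^\infty$ such that $|\delta_y^2\varphi(x)|\le4|y|^p$ for all $x,y$.

\begin{lemma}\label{lem:rio}
If $U,U'$ are random vectors with finite $p$th moments, then
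\[
\Wa_p(U,U')^p\le\sup_{\varphi\in\mathcal Z}\E[\varphi(U)-\varphi(U')].
\]
Moreover, for $\varphi\in\mathcal Z$ and $k=3,4$, the function $\varphi_\sigma:=\E\varphi(\cdot+\sigma Z)$ satisfies $\|\nabla^k\varphi_\sigma(x)\|_{\op}\lesssim\sigma^{p-k}$.
\end{lemma}

\begin{proof}
By Kantorovich duality \cite[Theorem 5.10]{Vil09}, $\Wa_p(U,U')^p$ is the supremum of $\E f(U)-\E g(U')$ over bounded continuous $f,g$ with $f(x)-g(y)\le|x-y|^p$. Given such a pair, let
\[
f^*(x):=\sup_y\{f(y)-2|x-y|^p\},\qquad g^*(x):=\inf_y\{g(y)+2|x-y|^p\}.
\]
Then $f\le f^*\le g^*\le g$. The inequality $|x+y|^p+|x-y|^p\le2|x|^p+2|y|^p$ gives $\delta_y^2f^*\ge-4|y|^p$ and $\delta_y^2g^*\le4|y|^p$.

Consider the class of real lower semicontinuous functions $\psi\le g^*$ with $\delta_y^2\psi\ge-4|y|^p$ for all $y$. It contains $f^*$, and it contains its own pointwise supremum $\varphi$. For fixed $y$, it also contains $\frac12(\varphi(\cdot+y)+\varphi(\cdot-y))-2|y|^p$. This function is therefore at most $\varphi$, which means that $\delta_y^2\varphi\le4|y|^p$. So $f\le\varphi\le g$ and $|\delta_y^2\varphi|\le4|y|^p$. Hence $\varphi_\sigma\in\mathcal Z$ and $f_\sigma\le\varphi_\sigma\le g_\sigma$. Letting $\sigma\to0$ proves the first claim.

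For a unit vector $e$, write $Z=Z_1e+Z^\perp$ with $Z^\perp$ orthogonal to $e$. Gaussian integration by parts and symmetry give
\[
\partial_e^2\varphi_\sigma(x)=\frac1{2\sigma^2}\E\bigl[(Z_1^2-1)\,\delta^2_{\sigma Z_1e}\varphi(x+\sigma Z^\perp)\bigr],
\]
so $|\partial_e^2\varphi_\sigma|\lesssim\sigma^{p-2}$. Now write $\varphi_\sigma=(\varphi_{\sigma/\sqrt2})_{\sigma/\sqrt2}$ and put the remaining $k-2$ derivatives on the outer Gaussian kernel. This gives $|\partial_e^k\varphi_\sigma|\lesssim\sigma^{p-k}$, and polarization finishes the proof.
\end{proof}

The next lemma is the vector form of the third-order expansion in \cite{Fan19,LA23}. Define
\[
K:=\sum_{ijk}\bigl(1-\tfrac12\ind\{k\in N_i\}\bigr)\,\E[X_i\otimes X_j\otimes X_k].
\]

\begin{lemma}\label{lem:third}
Let $h\in C_b^\infty$, and let $f$ be nondecreasing with $\|\nabla^3h(x)-\nabla^3h(y)\|_{\op}\le f(|x-y|)$. Then
\[
\bigl|\E\bigl[W\cdot\nabla h(W)-\Delta h(W)-\nabla^3h(W)[K]\bigr]\bigr|\le2\,\mathcal R(f).
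\]
\end{lemma}

\begin{proof}
Let $Y_i,Y_{ij},Y_{ijk}$ be the sums of the $X_l$ over $N_i,N_{ij},N_{ijk}$. Put $\eta_{ij}:=X_i\otimes X_j-\E[X_i\otimes X_j]$. By [LD],
\[
\E[X_i\cdot\nabla h(W-Y_i)]=0,\qquad \E\nabla^2h(W-Y_{ij})[\eta_{ij}]=0,\qquad \sum_i\E[X_i\otimes Y_i]=\Id .
\]
Taylor's formula therefore gives
\begin{align*}
\E[W\cdot\nabla h(W)-\Delta h(W)]={}&\sum_{ijk}\int_0^1\E\nabla^3h(W-sY_{ij})[\eta_{ij}\otimes X_k]\,ds\\
&-\sum_i\sum_{j,k\in N_i}\int_0^1(1-s)\,\E\nabla^3h(W-sY_i)[X_i,X_j,X_k]\,ds .
\end{align*}
In each term, replace the argument of $\nabla^3h$ by $W-Y_{ijk}$. This moves it by at most $\bar Y_{ijk}$. The expectation then factorizes, and $\E[\eta_{ij}\otimes X_k]=\E[X_i\otimes X_j\otimes X_k]$. Now replace $\E\nabla^3h(W-Y_{ijk})$ by $\E\nabla^3h(W)$. The result is $\E\nabla^3h(W)[K]$. The errors from the two lines are at most $\mathcal R(f)$ and $\frac12\mathcal R(f)$.
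\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We have $K=\int x_0\otimes x_1\otimes x_2\,d\m$ for a finite positive measure $\m$ with $\int|x_0||x_1||x_2|\,d\m\le R_1$. Discard the triples with a zero entry. Put $\varepsilon:=9R_1>0$, and define $\nu$ by
\[
\int g\,d\nu:=\sum_{\epsilon_0\epsilon_1\epsilon_2=1}\int g\Bigl(\varepsilon\sum_{l=0}^2\epsilon_l\frac{x_l}{|x_l|}\Bigr)\frac{|x_0||x_1||x_2|}{8\varepsilon^3}\,d\m .
\]
By \eqref{eq:polar}, $\int H[v,v,v]\,d\nu=3H[K]$ for symmetric $H$. The measure $\nu$ is supported in $\{|v|\le3\varepsilon\}$ and has mass at most $1/(18\varepsilon^2)$. So $\Sigma_\nu\preceq\frac12\Id$, and $\int|v|^qd\nu\lesssim R_1^{q-2}$ for $2\le q\le4$.

We use the path \eqref{eq:path} on $[0,1]$, now with $\theta(t):=\int_0^t\sqrt{1-s}\,ds$, so that $\theta'=c$. Let $\varphi\in\mathcal Z$. By Lemma~\ref{lem:rio}, $\nabla^3\varphi_\sigma$ has modulus of continuity $f_t(r):=C\min\{\sigma^{p-3},\sigma^{p-4}r\}$. Since $dt=4\sigma\,d\sigma$,
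\[
\int_0^1f_t(r)\,dt\lesssim\Bigl(\frac1{p-1}+\frac1{2-p}\Bigr)r^{p-1}.
\]
Apply Lemma~\ref{lem:third} to $h(x):=\E\varphi(cx+F_t-cW)$, whose third derivative has modulus $c^3f_t$. It shows that the first line of \eqref{eq:deriv} equals $-\frac c2\E\nabla^3\varphi(F_t)[K]$, up to an error of at most $\mathcal R(f_t)$. By Taylor's formula, the second line equals $\frac c2\E\nabla^3\varphi(F_t)[K]$, up to an error of at most $\int|v|^3f_t(|v|)\,d\nu$. The main terms cancel. Integrating in $t$ and using Lemma~\ref{lem:rio}, we obtain
\[
\Wa_p(W,F_1)^p\le C_p\Bigl(R_2+\int|v|^{p+2}d\nu\Bigr)\le C_p\bigl(R_2+R_1^p\bigr).
\]

The vector $F_1$ is centered and infinitely divisible, with identity covariance. For each $n$, write it as a sum of $n$ i.i.d.\ vectors. For this sum $D=\Lambda=1$ and $L_4=\theta(1)\int|v|^4d\nu+\mathcal O(1/n)$. Theorem~\ref{thm:main} with exponent $2$ gives, as $n\to\infty$,
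\[
\Wa_p(F_1,Z)\le\Wa_2(F_1,Z)\lesssim R_1 .
\]
The triangle inequality completes the proof.
\end{proof}

\section{Proofs of Other Results}\label{app:other}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Only $p<2$ needs an argument. Condition [LD] holds with $N_i=N(i)$, $N_{ij}=N_i\cup N(j)$ and $N_{ijk}=N_{ij}\cup N(k)$. In a triple $(i,j,k)$, or a quadruple $(i,j,k,l)$ with $l\in N_{ijk}$, each index after the first equals or is adjacent to an earlier one. The positions are thus linked by one of boundedly many trees. So a given index occupies a given position in at most $CD^2$ triples and at most $CD^3$ quadruples.

Put $\xi_i:=DX_i$. By H\"older's and Young's inequalities, the summand of $R_1$ is at most $CD^{-3}(\E|\xi_i|^3+\E|\xi_j|^3+\E|\xi_k|^3)$. Likewise, the summand of $R_2$ is at most
\[
CD^{-3}\bigl(\E|\xi_i|^{p+2}+\E|\xi_j|^{p+2}+\E|\xi_k|^{p+2}+\E\bar Y_{ijk}^{p+2}\bigr).
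\]
Since $|N_{ijk}|\le3D$, we have $\bar Y_{ijk}^{p+2}\lesssim D^{-1}\sum_{l\in N_{ijk}}|\xi_l|^{p+2}$. Summing gives $R_1\lesssim L_3$ and $R_2\lesssim L_{p+2}$, and Theorem~\ref{thm:small} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) We use the lattice example of \cite{Zha18}. Let $\eta_1,\dots,\eta_n$ be independent and uniform on the $2d$ points $\pm\sqrt{d/n}\,e_j$. Let the family consist of $D$ identical copies of each $\eta_i/D$, with the copies forming a clique. Then $\Lambda=1$ and $L_q=d\,(d/n)^{(q-2)/2}$, which gives the upper bound. Since $W\in\sqrt{d/n}\,\mathbb Z^d$ and $d\le n$,
\[
\Wa_2(W,Z)^2\ge d\;\E\operatorname{dist}\bigl(Z_1,\sqrt{d/n}\,\mathbb Z\bigr)^2\gtrsim d^2/n .
\]

(b) Take $d=D=1$ in this example, so that $L_3=L_{p+2}^{1/p}=n^{-1/2}$ and $|W|\le\sqrt n$. There is an absolute $c_1>0$ with $\|Z\|_p\ge c_1\sqrt p$. For $n:=\lfloor c_1^2p/4\rfloor\ge1$, we get
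\[
\Wa_p(W,Z)\ge\|Z\|_p-\|W\|_p\ge c_1\sqrt p/2\gtrsim p/\sqrt n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mdep}]
Take $X_i:=\Sigma^{-1/2}\eta_i$, and put $\varrho:=Db^2/\lambda$ and $\varepsilon:=Db/\sqrt{\lambda n}$. Then $L_q\le\varrho\,\varepsilon^{q-2}$ for $2\le q\le p+2$. Also $1\le\Lambda\le Ds^2/\lambda$ and $\Lambda\le L_2\le\varrho$. Hence $L_3+L_{p+2}^{1/p}\le2\varrho\varepsilon$, and for $p\ge2$,
\[
\sqrt{\Lambda L_4}+L_{p+2}^{1/p}\le2\sqrt{\Lambda\varrho}\,\varepsilon .
\]
Apply Corollary~\ref{cor:all} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ustat}]
Join two $m$-subsets of $\{1,\dots,n\}$ when they intersect. Then [DG] holds with $D:=m\binom{n-1}{m-1}$. Orthogonality of the Hoeffding projection gives
\[
\Cov(U_n)\succeq n\binom{n-1}{m-1}^2\lambda\,\Id=D\lambda\binom nm\Id .
\]
The preceding proof used only [DG]. It therefore applies with $\binom nm$ summands and with $D\lambda$ in place of $\lambda$. It remains to note that $D/\binom nm=m^2/n$.
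\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
We have $L_q\le(D\beta)^{q-2}L_2$ and $1\le L_2\le d\Lambda$. So $\sqrt{\Lambda L_4}+L_{p+2}^{1/p}\le2\delta$, and Theorem~\ref{thm:main} gives $\Wa_p(W,Z)\le C_0p\delta$ with $C_0$ absolute. Take $p:=u/(eC_0\delta)$. If $p<2$, the claimed inequality is trivial. Otherwise, Markov's inequality under an optimal coupling gives $\mathbb P(|W-Z|>u)\le e^{-p}$, which implies both assertions.
\end{proof}

\end{document}
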